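# Localized waves of spreading depolarization: existence, stability, and sharp thresholds for global feedback control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weak global feedback stabilizes particle-like waves in a reaction-diffusion model of spreading depolarization (SD), the planar FitzHugh–Nagumo equations with an immobile inhibitor. For slow recovery, such a wave exists at every threshold in the excitable range. For a wave of large radius $R$, we determine which couplings make it nonlinearly stable. Two explicit conditions are required, both on the scale $1/(\sqrt6\,\pi R^3)$. One is the saddle-node condition proposed in earlier work. The other is a damping condition, and its failure can produce a breathing instability. We also give a sharp criterion for the stabilization of stationary SD patterns, which have been linked to persistent migraine aura.

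## 1. Introduction

Migraine aura and the growth of lesions after stroke are both associated with spreading depolarization (SD), a slow wave of ionic imbalance in the cortex. The symptoms depend on the shape of this wave. Imaging and reports of visual field defects suggest that in migraine SD often stays confined to a travelling segment [1,2]. In rare cases the symptoms remain in place for weeks.

Dahlem et al. [1] proposed that these patterns are reaction-diffusion waves controlled by weak nonlocal coupling. They fed the size of the wave back to the excitation threshold and argued graphically that a stable particle-like wave appears once the control line cuts the branch of unstable waves. They observed long breathing transients but found no Hopf bifurcation. They also expected that a stationary nucleus probably cannot be stabilized in this way, because very strong coupling would be needed.

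Control by global coupling goes back to Krischer and Mikhailov [3] and to experiments with light-sensitive chemical media [4]. Later studies of the SD model use the same graphical construction and check stability by simulation [2,5]. Free-boundary approximations give the shape of wave segments [6], and existence has been proved for these reduced models [7,8]. In one dimension, the corresponding threshold solution is the slow pulse, whose existence and instability are classical [9,10]. We know of no proof that size feedback stabilizes a particle-like wave of the planar equations themselves.

Here we give such a proof, together with the stability boundaries. Sec. 2 introduces the model and tools, and Sec. 3 states the results. The uncontrolled medium is analysed in Sec. 4 and the feedback in Sec. 5. Sec. 6 discusses the scope of the results.

## 2. Model and methods

### 2.1. Model equation

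On the plane we consider

$$
\begin{aligned}
u_t&=\Delta u+f(u)-v-K_1(S-S_0),\\
v_t&=\varepsilon\,[\,u+\beta-\gamma v+K_2(S-S_0)\,],
\end{aligned}\tag{1}
$$

where $f(u)=u-u^3/3$ and the wave size $S$ is the area of $\{u>u_e\}$. This is the framework of Ref. [1] with $F=S-S_0$, $KA_{uu}=-K_1$ and $KA_{vu}=K_2$. The scheme examined there has $K_1=0$. We take $K_1,K_2\ge0$, and weak coupling means $K_1,K_2<1$.

After $v$ is shifted by a constant, a wave of constant size solves the uncontrolled equations with threshold $\beta+(\gamma K_1+K_2)(S-S_0)$. We may therefore take $S_0$ to be the size of the wave under study.

### 2.2. Critical nucleus

For $0<\gamma\le1$, the rest state $(\bar u,\bar v)$ satisfies $\bar v=f(\bar u)$ and $\beta=\gamma f(\bar u)-\bar u$. The excitable range is $-\sqrt3<\bar u<-1$, that is, $1-2\gamma/3<\beta<\sqrt3$. Put $m^2=\bar u^2-1$. With the inhibitor frozen at $\bar v$, the critical nucleus $u_N=\bar u+U$ solves

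$$
\Delta U-m^2U+N(U)=0,\qquad N(\varphi)=|\bar u|\varphi^2-\varphi^3/3 .\tag{2}
$$

The substitution $U(\mathbf x)=3|\bar u|\tilde U(\sqrt3|\bar u|\mathbf x)$ gives the double-power equation of Ref. [11], with exponents 3 and 2 and parameter $m^2/(3\bar u^2)\in(0,2/9)$. We use the following facts from that work (Theorems 2 and 4 and the accompanying discussion).

**(N1)** Up to translation, Eq. (2) has a unique positive decaying solution. It is radial, decreasing and exponentially decaying, and it depends continuously on $\bar u$. The kernel of $L=\Delta+f'(u_N)$ is spanned by $U_x$ and $U_y$.

**(N2)** As $\bar u\downarrow-\sqrt3$, the radius $R$ at which $u_N$ vanishes diverges, and $u_N(r)-H(r-R)\to0$ uniformly, where

$$
H(z)=-\sqrt3\tanh\frac z{\sqrt2},\qquad R\sim\frac1{\sqrt6\,(\bar u+\sqrt3)}\sim\frac{1+2\gamma}{\sqrt6\,(\sqrt3-\beta)} .\tag{3}
$$

### 2.3. Stability

We work in $X=(\mathbb R\oplus H^4(\mathbb R^2))^2$. The constant components are needed because the feedback also moves the background. If $u_e$ is a regular value of $u$ lying above its limit at infinity, then $S$ is $C^2$ near $u$, with derivative

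$$
\ell(g)=\oint_{u=u_e}\frac{g}{|\nabla u|}\,dl .\tag{4}
$$

Eq. (1) then defines a $C^1$ semiflow that commutes with Euclidean motions, and these act isometrically on $X$.

Let $\mathcal A$ be the linearization at a wave $\Phi$ in its comoving frame. We call $\Phi$ *unstable* if $\mathcal A$ has an eigenvalue with positive real part. We call it *stable* if every solution starting near $\Phi$ converges exponentially in $X$ to a translated and rotated copy of the wave. The following reduction is of a familiar type, cf. Ref. [12].

**Lemma 1.** *Let $\Phi$ be a smooth wave that is exponentially localized on a background with $f'(\bar u)=-m^2<0$, and let $\omega=\min(m^2,\varepsilon\gamma)>0$. The spectrum of $\mathcal A$ in $\operatorname{Re}\lambda>-\omega$ consists of isolated eigenvalues of finite multiplicity. If the only one with $\operatorname{Re}\lambda\ge0$ is zero, with generalized eigenspace $\mathcal N=\operatorname{span}\{\Phi_x,\Phi_y,x\Phi_y-y\Phi_x\}$, then $\Phi$ is stable.*

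*Proof.* Put $W=f'(u)+m^2$. Up to terms of finite rank, $\mathcal A$ is the sum of a constant-coefficient operator $\mathcal A_\infty$ and the map $\mathcal B(p,q)=(Wp,0)$. The energy $\varepsilon\|p\|^2+\|q\|^2$ shows that $e^{t\mathcal A_\infty}$ decays at rate $\omega$. For $t>0$, the first row of its Fourier symbol vanishes at infinity. Since $W$ decays, $\mathcal Be^{t\mathcal A_\infty}$ is compact, and by Duhamel's formula so is $e^{t\mathcal A}-e^{t\mathcal A_\infty}$.

The essential growth bound is therefore at most $-\omega$. This gives the first claim and, under the stated hypothesis, exponential decay on the spectral complement of $\mathcal N$ [13, Theorem V.3.1].

Choose $t_0$ so that this decay gains a factor $1/4$, including the norm of the projection. The comoving time-$t_0$ map sends $\Phi+z$ to $\Phi+n+z'+o(\|z\|)$, with $n\in\mathcal N$, $\|n\|\le C\|z\|$ and $\|z'\|\le\|z\|/4$. As $\mathcal N$ is tangent to the group orbit, the image equals $g(\Phi+z'')$, where $\|z''\|\le\|z\|/2$ and the motion $g$ is within $O(\|z\|)$ of the identity. Now iterate, using equivariance. The remainders and the corrections to position and direction decrease geometrically, which gives the convergence. ∎

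## 3. Results

### 3.1. Particle-like waves

Once the inhibitor can respond, the critical nucleus drifts and leaves a refractory wake. Unlabelled norms and inner products are those of $L^2$.

**Theorem 1.** *Let $0<\gamma\le1$ and $1-2\gamma/3<\beta<\sqrt3$. For all small $\varepsilon$, the uncontrolled equations have a smooth, exponentially localized travelling wave $(\bar u+\varphi,\bar v+\psi)(x-ct,y)$, even in $y$. As $\varepsilon\to0$,*

$$
\varphi\to U\ \text{ in }H^4,\qquad c/\sqrt\varepsilon\to s_0=\|U\|/\|U_x\| .
$$

*Its spectrum in $\operatorname{Re}\lambda\ge0$ consists of one simple eigenvalue $\mu_\varepsilon>0$ and the eigenvalue zero, whose generalized eigenspace is $\mathcal N$.*

### 3.2. Stabilized and breathing waves

Define

$$
K_*=\frac1{\sqrt6\,\pi R^3},\qquad \vartheta=\frac{u_e^2-1}{2(3-u_e^2)},\tag{5}
$$

$$
Q_{SN}=\frac{\gamma K_1+K_2}{(\gamma+\frac12)K_*},\qquad Q_H=\frac{K_1+\vartheta\,\varepsilon K_2}{K_*}.\tag{6}
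$$

Our main result is that these two numbers decide stability.

**Theorem 2.** *Fix $\gamma\in(0,1]$, $|u_e|<\sqrt3$, $\eta\in(0,1)$ and $C_0\ge1$. For every sufficiently large $R$ there is $\varepsilon_0>0$ such that the following holds. Let $\varepsilon<\varepsilon_0$, and suppose that either $K_1,K_2\le1$ or $K_1,\varepsilon K_2\le C_0K_*$. Then the wave of Theorem 1 is*

*(a) stable if $Q_{SN}\ge1+\eta$ and $Q_H\ge1+\eta$;*

*(b) unstable if $Q_{SN}\le1-\eta$ or $Q_H\le1-\eta$.*

*If $K_1/K_*$ and $\varepsilon K_2/K_*>0$ are held fixed with $Q_H<1$, the unstable eigenvalues form one complex pair. As $\varepsilon\to0$ and then $R\to\infty$,*

$$
\lambda_\pm=\frac{1-Q_H+o(1)}{2R^2}\pm i\,\frac{\sqrt{\varepsilon K_2/K_*}+o(1)}{R}.\tag{7}
$$

The theorem covers the whole square of weak couplings, apart from an arbitrarily thin margin around the boundaries. In that square the conditions reduce to $K_1>K_*$ and $\gamma K_1+K_2>(\gamma+\frac12)K_*$. Since $K_*$ is of order $(\sqrt3-\beta)^3$, arbitrarily weak coupling suffices near the upper end of the excitable range.

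The boundary $Q_{SN}=1$ is the tangency condition of Ref. [1], as we show in Sec. 5.2. Passing it is not sufficient for stability. For $K_1=0$, within the range of the theorem, stabilization also requires $|u_e|>1$ and $K_2>K_*/(\vartheta\varepsilon)$.

### 3.3. Stationary waves

**Theorem 3.** *(a) For $0\le\gamma\le1$, every bounded stationary solution is uniform, under any spatially uniform feedback.*

*(b) For $\gamma>1$ and $\varepsilon\gamma^2<1$, every nonuniform localized stationary solution has the eigenvalue $1/\gamma-\varepsilon\gamma>0$. This holds for all gains, and for any differentiable translation-invariant functional of $u$ in place of $S$, with or without delay.*

*(c) Let $\varepsilon\gamma^2>1$, $\varepsilon\le1/4$ and $u_e^2<3(1-1/\gamma)$, and fix $\eta$ and $C_0$. For small $\beta<0$ there is a stationary nucleus, whose radius $R$ diverges as $\beta\uparrow0$. For large $R$ and $K_1,K_2\le C_0K_*$, it is stable if $\gamma K_1+K_2\ge(1+\eta)(\gamma-1)K_*$ and unstable if $\gamma K_1+K_2\le(1-\eta)(\gamma-1)K_*$.*

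Part (c) includes $K_1=0$. Thus the original scheme of Ref. [1] can stabilize a stationary nucleus with arbitrarily weak coupling when $\varepsilon\gamma^2>1$, and no size feedback can do so when $\varepsilon\gamma^2<1$.

## 4. The uncontrolled reaction-diffusion model

We first compute the response of a large nucleus to a uniform input. We then construct the travelling wave and determine its spectrum.

### 4.1. Response of a large nucleus

Let $P_\lambda$ be the bounded radial solution of $(\lambda-L)P_\lambda=1$, and let $u_N(\rho)=u_e$. The resulting change in size is

$$
T(\lambda)=2\pi\rho\,P_\lambda(\rho)/|u_N'(\rho)| .
$$

**Lemma 2.** *For large $R$, the radial part of $L$ has exactly one eigenvalue $\mu\ge-1$. It is simple, and $\mu R^2\to1$. For $\operatorname{Re}\lambda>-1$,*

$$
K_*T(\lambda)=\mu\Big[\frac{b_R}{\lambda-\mu}+\vartheta_R(\lambda)\Big].\tag{8}
$$

*Here $b_R\to1$, and $\vartheta_R$ is analytic and real on the real axis. It satisfies $|\vartheta_R|\le C/(1+|\lambda|)$ and converges locally uniformly to $2\vartheta/(\lambda+2)$. For large $|\lambda|$, we have $\lambda P_\lambda=1+O(1/|\lambda|)$ uniformly in $R$.*

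*Proof.* Put $z=r-R$. By (N2), $u_N\to H$ in $C^2_{\rm loc}$, and $f'(u_N)\le-3/2$ for $|z|\ge z_0$, with $z_0$ independent of $R$. The function $w=-u_N'>0$ satisfies $Lw=w/r^2$. Its Rayleigh quotient is positive, so $L$ has a largest eigenvalue $\mu\in(0,1]$, with a positive radial eigenfunction $\chi$.

Suppose $p$ is bounded and radial, $(\lambda-L)p=g$ and $\operatorname{Re}\lambda\ge-1$. Kato's inequality gives $\Delta|p|\ge|p|/2-|g|$ for $|z|\ge z_0$, and hence

$$
\sup|p|\le\max_{|z|\le z_0}|p|+2\sup|g| .\tag{9}
$$

If $g=0$, comparison with $I_0(r/2)$ inside and $e^{-r/2}$ outside gives $|p|\le Ce^{-|z|/3}\max_{|z|\le z_0}|p|$. The same bound holds for $w$. Bounded sequences of solutions therefore have local limits that solve the equation on the line, and their inner products with eigenfunctions, divided by $2\pi R$, converge.

The limit operator $L_1=\partial_z^2+1-H^2$ is of Pöschl–Teller type. Its spectrum is $(-\infty,-2]\cup\{-3/2,0\}$ and its kernel is spanned by $H'$. All radial eigenfunctions with eigenvalue in $[-1,1]$, normalized in the maximum norm, thus converge along subsequences to nonzero multiples of $H'$. Two of them cannot be orthogonal, so $\mu$ is the only such eigenvalue. Normalize $\chi$ so that $\chi\to|H'|$. The identity $\mu\langle\chi,w\rangle=\langle\chi,w/r^2\rangle$ gives $\mu R^2\to1$. The origin contributes negligibly, since there $w/r$ is bounded and $\chi$ is exponentially small.

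Now decompose

$$
P_\lambda=\frac{a_R\,\chi}{\lambda-\mu}+P_\lambda^\perp,\qquad a_R=\frac{\langle\chi,1\rangle}{\langle\chi,\chi\rangle}\to\frac{\int|H'|}{\int H'^2}=\sqrt{3/2}=:\alpha ,
$$

where $(\lambda-L)P_\lambda^\perp=1-a_R\chi$ and $P_\lambda^\perp\perp\chi$. For large $|\lambda|$, the bound $\|(\lambda-\Delta)^{-1}\|_{L^\infty}\le C/|\lambda|$ and the boundedness of $f'(u_N)$ give $|P_\lambda^\perp|\le C/|\lambda|$, as well as the last claim of the lemma.

For bounded $\lambda$, the function $P^\perp_\lambda$ is uniformly bounded. Otherwise, normalizing and using Eq. (9) would produce a nonzero bounded solution of $(\lambda-L_1)p=0$ orthogonal to $H'$, and there is none.

The limit can be computed explicitly. From $|H'|=(3-H^2)/\sqrt6$ one finds

$$
1-\alpha|H'|=\tfrac12(H^2-1),\qquad L_1(H^2-1)=-2(H^2-1),\qquad H^2-1\perp H' .
$$

Hence $P_\lambda^\perp\to(H^2-1)/(2\lambda+4)$. Evaluating at $H=u_e$ and using $2\pi\alpha RK_*=R^{-2}$ gives Eq. (8). ∎

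The nonradial sectors of $L$ have no positive eigenvalue, because $U'$ has one sign. By (N1), the number of positive eigenvalues does not change with $\bar u$. So for every $\beta$ in the excitable range, $L$ has one simple positive eigenvalue $\mu$, a two-dimensional kernel, and otherwise spectrum bounded away from zero on the negative axis.

### 4.2. Drift of the nucleus

Put $\delta=\sqrt\varepsilon$ and $c=\delta s$, with $s$ near $s_0$. The wake is long, so we use exponential weights, as is customary for pulses [14]. Let $H^j_\nu=\{g:e^{\nu x}g\in H^j\}$ and $Y^j=H^j\cap H^j_\nu$.

Fix $\nu\in(0,m/2)$ so small that the spectrum of $L$ near the closed right half-plane is the same in $L^2_\nu$ as in $L^2$. This is possible because conjugation by the weight adds the small term $-2\nu\partial_x+\nu^2$, and the eigenfunctions decay exponentially. We have

$$
(\zeta-c\partial_x)^{-1}g=\int_0^\infty e^{-\zeta t}g(x+ct,y)\,dt,\qquad \|(\zeta-c\partial_x)^{-1}\|_{L^2_\nu}\le\frac1{\operatorname{Re}\zeta+c\nu}.\tag{10}
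$$

The inhibitor equation gives $\psi=\varepsilon(\varepsilon\gamma-c\partial_x)^{-1}\varphi$. The activator equation then becomes $\varphi=\mathcal G(0)N(\varphi)$, where

$$
\mathcal G(\lambda)=\big[\lambda+m^2-\Delta-c\partial_x+\varepsilon(\lambda+\varepsilon\gamma-c\partial_x)^{-1}\big]^{-1}.\tag{11}
$$

For $\operatorname{Re}\lambda\ge0$ and every weight exponent in $[0,\nu]$, the symbol of the bracket has real part at least $|\mathbf k|^2+3m^2/4$. Hence $\mathcal G(\lambda)$ gains two derivatives in $H^j$ and in $H^j_\nu$, uniformly in $\delta$, and its two realizations agree on $Y^j$. By dominated convergence, $\mathcal G(0)\to(m^2-\Delta)^{-1}$ strongly from $Y^j$ to $Y^{j+2}$ as $\delta\to0$, uniformly in $s$.

For $\varphi\in Y^2$ even in $y$ and $\xi\in\mathbb R$, consider

$$
\varphi=\mathcal G(0)\big(N(\varphi)+\xi U_x\big),\qquad\langle\varphi,U_x\rangle=0 .\tag{12}
$$

Multiplication by $N'(\varphi)$ is compact from $Y^2$ to $Y^0$. The map in Eq. (12) is therefore continuous up to $\delta=0$, and its derivative in $(\varphi,\xi)$ is continuous in operator norm. At $\delta=0$ and $(\varphi,\xi)=(U,0)$, this derivative is Fredholm of index zero, and it is injective by (N1). The implicit function theorem gives a solution that is continuous in $(\delta,s)$.

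Pairing the corresponding differential equation with $\varphi_x$ yields

$$
\xi\,\langle U_x,\varphi_x\rangle=-c\int k_1^2\Big(1-\frac1{\delta^2\gamma^2+s^2k_1^2}\Big)|\hat\varphi|^2\,d\mathbf k .\tag{13}
$$

The integral tends to $\|U_x\|^2-\|U\|^2/s^2$, which changes sign at $s_0$. So $\xi=0$ for some $s=s_\delta\to s_0$, and we obtain a travelling wave. Bootstrapping gives $\varphi\to U$ in every $Y^j$.

For fixed $\delta$, the operator $\mathcal G(0)$ is also bounded with the weights $e^{\mathbf b\cdot\mathbf x}$ for all small $|\mathbf b|$. Write $N(\varphi)/\varphi=V_1+V_2$, with $V_1$ compactly supported and $V_2$ small. The series $\varphi=\sum_n(\mathcal G(0)V_2)^n\mathcal G(0)V_1\varphi$ converges in these weighted spaces. Thus $\varphi$ decays exponentially. So do its derivatives, by interpolation, and so does $\psi$, by Eq. (10).

### 4.3. Spectrum of the particle-like wave

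Let $\mathcal A_0$ be the uncontrolled linearization. Its uniform modes are the zeros of

$$
d(\lambda)=(\lambda+m^2)(\lambda+\varepsilon\gamma)+\varepsilon,
$$

and these are damped. For localized modes, eliminating the inhibitor leaves the operator

$$
M(\lambda)=\mathcal G(\lambda)^{-1}-W,\qquad W=N'(\varphi).\tag{14}
$$

If $\operatorname{Re}\lambda\ge0$ and $g\in Y^0$, any solution of $M(\lambda)p=g$ in $H^2$ or in $H^2_\nu$ lies in both spaces. This follows by splitting $W$ and summing the series as above. Eigenfunctions and generalized eigenfunctions can therefore be found in the weighted space, and they are smooth. A Jordan chain of $\mathcal A_0$ of length $n$ at $\lambda_0$ gives an analytic $p(\lambda)$ with $p(\lambda_0)\ne0$ and $M(\lambda)p(\lambda)=O((\lambda-\lambda_0)^n)$. Its length is thus bounded by the order of vanishing of the scalar functions obtained below.

By Eq. (10), uniformly for $\operatorname{Re}\lambda\ge-c\nu/2$,

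$$
\|M(\lambda)-(\lambda-L)\|_{H^2_\nu\to L^2_\nu}\to0 .\tag{15}
$$

So in the closed right half-plane, $M(\lambda)^{-1}$ is uniformly bounded outside small discs around $0$ and $\mu$. Near $\mu$, Lyapunov–Schmidt reduction and Rouché's theorem give one simple real eigenvalue $\mu_\varepsilon\to\mu$.

Near zero, put $\lambda=\delta\Lambda$ and $\mathcal R(\zeta)=(\zeta-s\partial_x)^{-1}$. The resolvent identity gives

$$
M(\lambda)=M(0)+\lambda J,\qquad J=1-\mathcal R(\Lambda+\delta\gamma)\mathcal R(\delta\gamma),\tag{16}
$$

and $J$ is uniformly bounded on $L^2_\nu$.

We treat functions even in $y$ (index $i=1$, $\partial_1=\partial_x$) and odd in $y$ ($i=2$, $\partial_2=\partial_y$) separately. In each class, $M(0)$ has one simple eigenvalue near zero, by Eq. (15). That eigenvalue is exactly zero, since $M(0)\partial_i\varphi=0$. Its spectral projection is $\langle w_i,\cdot\rangle\,\partial_i\varphi$, with $w_i\to\partial_iU/\|U_x\|^2$ in $L^2_{-\nu}$.

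Write $p=\zeta\,\partial_i\varphi+p^\perp$ with $\langle w_i,p^\perp\rangle=0$. For $|\lambda|\le r_0$, with $r_0$ small and independent of $\delta$, we can solve for $p^\perp$. The equation $M(\lambda)p=g$ reduces to

$$
\lambda\zeta\,e_i(\lambda)=\langle w_i,g\rangle+O(|\lambda|\,\|g\|_{L^2_\nu}),\qquad e_i(\lambda)=\langle w_i,J\partial_i\varphi\rangle+O(|\lambda|),\tag{17}
$$

where $e_i$ is analytic. By Eq. (10) and dominated convergence, uniformly in $\Lambda$,

$$
\langle w_i,J\partial_i\varphi\rangle\to E_i(\Lambda)=1-\frac{\langle\partial_iU,\mathcal R(\Lambda)\mathcal R(0)\partial_iU\rangle}{\|U_x\|^2}\bigg|_{s=s_0}.
$$

To locate the zeros of $E_i$, we use the autocorrelation $A(\xi)=\langle U,U(\cdot+\xi,\cdot)\rangle$. It is the profile of a radial function, and for $\xi>0$

$$
-A'(\xi)=\int_{x>0}|U_x(x,y)|\,[U(x-\xi,y)-U(x+\xi,y)]\,dx\,dy\ge0 .
$$

Moreover,

$$
\mathcal R(0)U_x=-U/s_0,\qquad\langle U_x,U(\cdot+\xi,\cdot)\rangle=-A'(\xi),\qquad\langle U_y,U_y(\cdot+\xi,\cdot)\rangle=-A'(\xi)/\xi .
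$$

Substitution gives

$$
E_1(\Lambda)=1+\int_0^\infty e^{-\Lambda t}\pi_1(t)\,dt,\qquad E_2(\Lambda)=1-\int_0^\infty e^{-\Lambda t}\pi_2(t)\,dt,\tag{18}
$$

with

$$
\pi_1(t)=\frac{-A'(s_0t)}{s_0\|U_x\|^2},\qquad\pi_2(t)=\frac1{s_0\|U_x\|^2}\int_{s_0t}^\infty\frac{-A'(\xi)}{\xi}\,d\xi .
$$

Both functions are nonnegative, and both have integral $A(0)/(s_0^2\|U_x\|^2)=1$. They are therefore probability densities. On $\operatorname{Re}\Lambda\ge0$, their Laplace transforms have modulus less than one except at $\Lambda=0$, and tend to zero at infinity. It follows that $E_1$ is bounded away from zero. The same is true of $E_2$ outside any neighbourhood of $\Lambda=0$, where it has a simple zero because $E_2'(0)=\int t\,\pi_2\,dt>0$.

Fix a small disc around $\Lambda=0$, then choose $r_0$ small, and then $\delta$ small. For $|\lambda|\le r_0$ and $\operatorname{Re}\lambda\ge0$, the function $e_1$ has no zero, and $e_2$ has none outside the disc. By Hurwitz's theorem, $e_2$ has exactly one zero in the disc. Rotation invariance supplies the Jordan chain $\mathcal A_0(x\Phi_y-y\Phi_x)=c\,\Phi_y$, so this zero is at the origin. The eigenvalue zero thus has multiplicity one in the even class and two in the odd class. This proves Theorem 1. ∎

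## 5. Control by global coupling

The feedback changes the linearization by an operator of rank one. Stability therefore reduces to the zeros of a single analytic function.

### 5.1. Characteristic function

A uniform activator perturbation $e^{\lambda t}$ drives the localized perturbation $p=M(\lambda)^{-1}W$. The wave size then changes by $\Gamma_\varepsilon(\lambda)=\ell(1+p)$. We claim that

$$
\Gamma_\varepsilon(\lambda)\to(\lambda+m^2)\,T(\lambda)\tag{19}
$$

locally uniformly on $\operatorname{Re}\lambda\ge0$ away from $\mu$, and that $\Gamma_\varepsilon$ is uniformly bounded for large $|\lambda|$.

Away from zero, both statements follow from Eq. (15), the convergence of the level curve, and the identity $(\lambda-L)\,1=\lambda+m^2-N'(U)$.

Near zero, translation invariance gives $\ell(\varphi_x)=0$. Hence $\Gamma_\varepsilon=\ell(1+p^\perp)$, and this has no pole at the origin. By parity, $\langle w_1,W\rangle\to0$. Eq. (17) then shows that $\lambda\zeta\to0$ as $\delta,\lambda\to0$, so $p^\perp$ tends to the radial solution of $-Lp=N'(U)$. This proves the claim.

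The controlled linearization is $\mathcal A=\mathcal A_0+\mathbf e\,\ell$, with the constant vector $\mathbf e=(-K_1,\varepsilon K_2)$. Its perturbation determinant is $1-\ell((\lambda-\mathcal A_0)^{-1}\mathbf e)=D/d$, where

$$
D(\lambda)=\lambda\,(\lambda+m^2+K_1\Gamma_\varepsilon)+\varepsilon\big[1+\gamma(\lambda+m^2)+(\gamma K_1+K_2)\Gamma_\varepsilon\big].\tag{20}
$$

The Weinstein–Aronszajn formula [15, Theorem IV.6.2] states that the algebraic multiplicity of $\lambda$ for $\mathcal A$ equals that for $\mathcal A_0$ plus the order of $D/d$ at $\lambda$, with poles counted negatively. In $\operatorname{Re}\lambda\ge0$, the eigenvalues of $\mathcal A$ are therefore the three symmetry modes together with the zeros of the analytic function

$$
h_\varepsilon(\lambda)=(\lambda-\mu_\varepsilon)D(\lambda)/(\lambda+m^2).
$$

Put $\kappa_1=K_1/K_*$ and $\kappa_2=\varepsilon K_2/K_*$, so that $Q_H=\kappa_1+\vartheta\kappa_2$. Fix $R$ and let $\varepsilon\to0$ with $\kappa_1,\kappa_2$ bounded. The zeros of $h_\varepsilon$ remain bounded. By Eqs. (8) and (19), and the maximum principle near $\mu$, we have $h_\varepsilon-h\to0$ locally uniformly, where

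$$
h(\lambda)=\lambda(\lambda-\mu)+\mu(\kappa_1\lambda+\kappa_2)B(\lambda),\qquad B=b_R+(\lambda-\mu)\vartheta_R(\lambda).\tag{21}
$$

The function $B$ is bounded uniformly in $R$. As $R\to\infty$ and $\lambda\to0$, we have $B\to1$ and $B'\to\vartheta$.

### 5.2. Stabilization of particle-like waves

We prove Theorem 2 in four steps. The first two concern the limit function $h$ for large $R$.

*Step 1: $\kappa_1,\kappa_2\le C_0$.* For a suitable constant $C_1$, all zeros of $h$ with $\operatorname{Re}\lambda\ge0$ lie in the disc $|\lambda|<C_1\sqrt\mu$. By Rouché's theorem, this disc contains exactly two zeros $\lambda_\pm$. On the disc,

$$
h=\lambda^2+\mu\kappa_2+o(\mu),\qquad h'=2\lambda+\mu(Q_H-1)+o(\mu).\tag{22}
$$

Averaging $h'$ over the segment between the zeros gives $\lambda_++\lambda_-=\mu(1-Q_H+o(1))$. The same formula holds for a double zero.

If $Q_H\le1-\eta$, at least one zero has positive real part. If $Q_H\ge1+\eta$, nonreal zeros have negative real part. In that case we also have $h(0)=\mu\kappa_2B(0)\ge0$ and $h'>0$ on the positive radius of the disc. So $h$ has no zero with $\operatorname{Re}\lambda\ge0$, except $\lambda=0$ when $\kappa_2=0$.

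For fixed $\kappa_2>0$, the first formula in Eq. (22) gives $\lambda_\pm=\pm i\sqrt{\mu\kappa_2}+o(\sqrt\mu)$. Together with Hurwitz's theorem, this yields Eq. (7).

*Step 2: $\kappa_2=0$ and any $\kappa_1\ge1+\eta$.* Here $h=\lambda(\lambda-\mu)(1+K_1T)$ and $h(\mu)\ne0$. We show that zero is the only root in the closed right half-plane. Suppose, along a sequence $R\to\infty$, that $K_*T(\lambda)=-1/\kappa_1$ with $\operatorname{Re}\lambda\ge0$. Pass to a subsequence on which one of three cases occurs.

- If $|\lambda|\to\infty$, then $\lambda P_\lambda\to1$, so $T$ cannot be negative.
- If $\lambda$ has a finite nonzero limit, the bracket in Eq. (8) tends to $[(1+2\vartheta)\lambda+2]/[\lambda(\lambda+2)]$. Since $1+2\vartheta>0$, this is nonzero and its argument has modulus less than $\pi$. Again $T$ cannot be negative.
- If $\lambda\to0$, the bracket has imaginary part $-\operatorname{Im}\lambda\,(b_R|\lambda-\mu|^{-2}+O(1))$, so $\lambda$ is real. Negativity forces $0\le\lambda<\mu$. Then $K_*T\le-1+o(1)$, contrary to $\kappa_1\ge1+\eta$.

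Now fix $R$ large enough for Steps 1 and 2. If Theorem 2 failed, it would fail along a sequence $\varepsilon\to0$ on which $(\kappa_1,\kappa_2)$ converges. The limit has either $\kappa_1,\kappa_2\le C_0$ or $\kappa_2=0$. We shall use

$$
\Gamma_0:=m^2T(0)=-\frac{2+o(1)}{K_*},\qquad 1+\gamma m^2=1+2\gamma+o(1),\tag{23}
$$

where $o(1)$ refers to large $R$.

*Step 3: instability.* If $Q_H\le1-\eta$, the limit gains fall under Step 1, and Hurwitz's theorem gives an unstable zero of $h_\varepsilon$. If $Q_{SN}\le1-\eta$, Eqs. (20) and (23) give $D(0)>0$, so $h_\varepsilon(0)<0$. Since $h_\varepsilon\to+\infty$ along the positive axis, it has a positive zero. This proves (b).

*Step 4: stability.* Let $Q_{SN},Q_H\ge1+\eta$, and suppose that $h_\varepsilon$ has a zero $\lambda$ with $\operatorname{Re}\lambda\ge0$ along the sequence. Steps 1 and 2 force $\lambda\to0$ and $\kappa_2\to0$. In particular $\lim\kappa_1\ge1+\eta$ and $\Gamma_\varepsilon(\lambda)\to\Gamma_0$. We rewrite $D(\lambda)=0$ as

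$$
\frac{\lambda}{\varepsilon(\gamma K_1+K_2)}=-\,\frac{\Gamma_\varepsilon+[1+\gamma(\lambda+m^2)]/(\gamma K_1+K_2)}{\lambda+m^2+K_1\Gamma_\varepsilon}.
$$

By Eq. (23), along a subsequence both the numerator and the denominator on the right have negative real limits. This uses $Q_{SN}\ge1+\eta$ for the numerator and $\lim\kappa_1\ge1+\eta$ for the denominator. Hence $\operatorname{Re}\lambda<0$, a contradiction.

Only the symmetry modes remain in the closed right half-plane, and Lemma 1 gives (a). ∎

Differentiating the nucleus equation with respect to $\bar u$ gives $dS/d\bar u=m^2T(0)$, while $d\beta/d\bar u=-(1+\gamma m^2)$. By Eq. (23), the branch of nuclei has slope $d\beta/dS\sim(\gamma+\frac12)K_*$. The control line has slope $\gamma K_1+K_2$. Thus $Q_{SN}=1$ is the tangency condition of Ref. [1].

### 5.3. Stationary patterns

We now prove Theorem 3. For $\gamma>0$, a stationary state satisfies

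$$
\Delta u=u^3/3+(1/\gamma-1)u+\text{const}=:g(u).\tag{24}
$$

*(a)* For $0<\gamma\le1$, the function $g$ is strictly increasing. Take limits of translates of $u$ along maximizing and minimizing sequences. This gives $g(\sup u)\le0\le g(\inf u)$, so $u$ is constant. For $\gamma=0$, the inhibitor equation itself makes $u$ constant.

*(b)* Differentiating Eq. (24) gives $(\Delta+f'(u))u_x=u_x/\gamma$. A translation-invariant feedback does not respond to $u_x$. So $(u_x,\varepsilon u_x/(\lambda+\varepsilon\gamma))$ is an eigenfunction whenever

$$
Z(\lambda):=\lambda+\frac{\varepsilon}{\lambda+\varepsilon\gamma}-\frac1\gamma=\frac{\lambda(\lambda+\varepsilon\gamma-1/\gamma)}{\lambda+\varepsilon\gamma}\tag{25}
$$

vanishes. One root is $1/\gamma-\varepsilon\gamma$. This is the drift instability known for one-dimensional fronts [16].

*(c)* Here $\gamma>2$. Put $\sigma^2=1-1/\gamma$ and $u=\sigma\tilde u(\sigma\mathbf x)$. Eq. (24), whose constant is $\beta/\gamma$, becomes the nucleus equation with $\bar v=\beta/(\gamma\sigma^3)$. So (N1), (N2) and Lemma 2 apply as $\beta\uparrow0$, with scaled radius $\sigma R$. The background satisfies $\bar u^2\to3\sigma^2>3/2$, so Lemma 1 applies too.

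The operator $\hat L=\Delta+f'(u)-1/\gamma$ has one positive eigenvalue $\hat\mu\sim R^{-2}$, a kernel spanned by $u_x$ and $u_y$, and otherwise negative spectrum. The uncontrolled eigenvalues solve $Z(\lambda)=z$ with $z$ in this spectrum, that is,

$$
\lambda^2+(\varepsilon\gamma-1/\gamma-z)\lambda-\varepsilon\gamma z=0 .
$$

For $z<0$ both roots are damped, since $\varepsilon\gamma^2>1$. The closed right half-plane therefore contains only the two translation modes and one simple positive eigenvalue.

For $\operatorname{Re}\lambda\ge0$ we have $\operatorname{Re}Z/\sigma^2\ge-1/(\gamma-1)>-1$, so Eq. (8) can be used after rescaling. The perturbation determinant, multiplied by $Z-\hat\mu$, equals

$$
Z-\hat\mu+\frac{\hat\mu}{\sigma^2K_*}\Big(K_1+\frac{\varepsilon K_2}{\lambda+\varepsilon\gamma}\Big)B(Z/\sigma^2).\tag{26}
$$

As in Sec. 5.1, its zeros are the remaining eigenvalues in this half-plane. Any zero has $Z=O(\hat\mu)$. By Eq. (25) this forces $\lambda\to0$, and then

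$$
\Big(1-\frac1{\varepsilon\gamma^2}+o(1)\Big)\lambda=\hat\mu\Big(1-\frac{\gamma K_1+K_2}{(\gamma-1)K_*}+o(1)\Big).
$$

Above the threshold, this contradicts $\operatorname{Re}\lambda\ge0$, and Lemma 1 gives stability. Below the threshold, expression (26) is negative at $\lambda=0$ and positive for large real $\lambda$, so there is an unstable eigenvalue. ∎

## 6. Discussion and outlook

The results turn the proposal of Ref. [1], that weak nonlocal coupling can confine an SD wave, into a theorem for the reaction-diffusion equations. They also show that the route of the feedback matters. The graphical construction involves only the combination $\gamma K_1+K_2$, whereas stability also depends on how quickly the feedback acts.

A slow inhibitor integrates the size signal. It therefore supplies a restoring force, and the damping must come from elsewhere. Direct coupling to the activator is one source. The other is the fast deformation of the front profile, measured by $\vartheta$, which damps the motion only when $u_e$ lies on a stable branch of the cubic. In Eq. (7), the frequency exceeds the growth rate by a factor of order $R$. This agrees qualitatively with the long breathing transients reported in Ref. [1].

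For stationary patterns, the expectation of Ref. [1] is confirmed in a strong form for $0\le\gamma\le1$, the range considered there, and more generally for $\varepsilon\gamma^2<1$. It fails in the bistable regime of Theorem 3(c), where the stabilizing mechanism is that of Ref. [3]. Within this model, a persistent aura maintained by size feedback therefore requires $\varepsilon\gamma^2\ge1$.

Three limitations remain. First, Theorems 1 and 2 take $\varepsilon\to0$ at fixed $\beta$ and $\gamma>0$. Their waves can be arbitrarily large, but they are nearly round. The elongated segments near the critical finger are not covered, nor are the simulations of Refs. [1,2] at finite $\varepsilon$ and $\gamma=0$, where weak inhibitor feedback alone is effective. Second, we establish the oscillatory instability but do not construct the periodic breathing waves. Third, our stability is local. The basins of attraction, which determine how long a transient aura lasts, require a global analysis.

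## References

[1] M. A. Dahlem, R. Graf, A. J. Strong, J. P. Dreier, Y. A. Dahlem, M. Sieber, W. Hanke, K. Podoll, E. Schöll, Physica D 239 (2010) 889; arXiv:0903.0800.

[2] M. A. Dahlem, T. M. Isele, J. Math. Neurosci. 3 (2013) 7; arXiv:1211.0628.

[3] K. Krischer, A. Mikhailov, Phys. Rev. Lett. 73 (1994) 3165.

[4] T. Sakurai, E. Mihaliuk, F. Chirila, K. Showalter, Science 296 (2002) 2009.

[5] F. Kneer, E. Schöll, M. A. Dahlem, New J. Phys. 16 (2014) 053010; arXiv:1403.1716.

[6] V. S. Zykov, K. Showalter, Phys. Rev. Lett. 94 (2005) 068302.

[7] J.-S. Guo, H. Ninomiya, J.-C. Tsai, Physica D 239 (2010) 230.

[8] Y.-Y. Chen, Y. Kohsaka, H. Ninomiya, Discrete Contin. Dyn. Syst. B 19 (2014) 697.

[9] G. Flores, SIAM J. Math. Anal. 22 (1991) 392.

[10] M. Krupa, B. Sandstede, P. Szmolyan, J. Differential Equations 133 (1997) 49.

[11] M. Lewin, S. Rota Nodari, Calc. Var. Partial Differential Equations 59 (2020) 197; arXiv:2006.02809.

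[12] B. Sandstede, A. Scheel, C. Wulff, J. Differential Equations 141 (1997) 122.

[13] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[14] G. Faye, A. Scheel, Adv. Math. 270 (2015) 400; arXiv:1311.6508.

[15] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[16] A. Hagberg, E. Meron, Nonlinearity 7 (1994) 805.
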